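\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\title[Normalized ground states for the planar Landau--Lifshitz equation]{Normalized ground states for the planar Landau--Lifshitz equation: symmetry, uniqueness and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

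\begin{document}

\begin{abstract}
We consider the Landau--Lifshitz equation with easy-axis anisotropy
\[
\pa_t m=m\times(\Delta m+m_3e_3),\qquad m(t,\cdot):\R^2\to\Sp,
\]
which is \emph{energy critical}. For every nonzero degree and every prescribed value of the mass $\int_{\R^2}(1-m_3)$, we prove that the energy has a minimizer, that it is unique up to translations and rotations about the easy axis, and that it is an equivariant precessing soliton. Conversely, every precessing soliton with decreasing profile is such a minimizer.

It follows that all these solitons are orbitally stable in the energy space under \emph{arbitrary} perturbations. Stability under equivariant perturbations goes back to Gustafson and Shatah (2002); the problem without symmetry appears to have been open since then.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the solitary waves of the Landau--Lifshitz equation
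\begin{equation}\label{LL}
\pa_t m=m\times(\Delta m+m_3e_3),\qquad m:\R\times\R^2\to\Sp\subset\R^3,
\end{equation}
which describes the magnetization of a planar ferromagnet with easy axis $e_3=(0,0,1)$. We work in the energy space
\[
X:=\{m:\R^2\to\Sp:\ m-e_3\in H^1(\R^2,\R^3)\},
\]
endowed with the $H^1$ distance. Smooth solutions conserve the \emph{energy}
\[
E(m):=D(m)+W(m),\qquad D(m):=\frac12\int_{\R^2}|\nabla m|^2,\qquad W(m):=\frac12\int_{\R^2}(1-m_3^2),
\]
the \emph{mass} (or number of magnons) and the \emph{degree}
\[
N(m):=\int_{\R^2}(1-m_3)=\frac12|m-e_3|_2^2,\qquad \deg m:=\frac1{4\pi}\int_{\R^2}m\cdot(\pa_2m\times\pa_1m)\in\Z .
\]
The term $D$ is invariant under dilations. Hence a bounded sequence in $X$ can lose degree by concentrating harmonic spheres, at the price of $4\pi$ per unit of degree.

Let $R_\alpha$ be the rotation of angle $\alpha$ about $e_3$. The map $R_{-\omega t}Q(x)$ solves \eqref{LL} if and only if
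\begin{equation}\label{stat}
-\Delta Q=|\nabla Q|^2Q+(Q_3-\omega)(e_3-Q_3Q)\qquad\text{in }\R^2.
\end{equation}
In polar coordinates $(r,\chi)$, the \emph{equivariant} ansatz
\begin{equation}\label{equiv}
Q=\big(\sin\theta(r)\cos d\chi,\ \sin\theta(r)\sin d\chi,\ \cos\theta(r)\big),\qquad d\in\Z\setminus\{0\},
\end{equation}
reduces \eqref{stat} to
\begin{equation}\label{ode}
\theta''+\frac{\theta'}r-\frac{d^2}{r^2}\sin\theta\cos\theta=\sin\theta\,(\cos\theta-\omega),\qquad \theta(0^+)=\pi,\quad\theta(+\infty)=0 .
\end{equation}

\begin{definition}\label{def sol}
A \emph{soliton} of degree $d\neq0$ and frequency $\omega\in\R$ is a map $Q\in X$ of the form \eqref{equiv}, where $\theta\in C^2((0,+\infty),(0,\pi))$ is a non-increasing solution to \eqref{ode}. Its \emph{orbit} is
\[
\mathcal O(Q):=\{R_\alpha Q(\cdot-x_0):\ \alpha\in\R,\ x_0\in\R^2\}.
\]
\end{definition}

These are the precessing topological solitons of the physics literature, see the review \cite{KIK} and the numerical studies \cite{Kam,PZ,SIM}. S.~Gustafson and J.~Shatah \cite{GS} proved that equivariant solitary waves of nonzero degree exist, and established their stability with respect to \emph{equivariant} perturbations. This leaves a natural question: are the solitons stable when no symmetry is imposed? For $|d|\ge2$, for instance, one has to exclude that a soliton breaks up into pieces of lower degree. To our knowledge the question has remained open, for every $d\ne0$. We answer it in the affirmative, for all degrees and all frequencies, in the following sense.

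\begin{definition}\label{def stab}
A \emph{weak solution} to \eqref{LL} on an interval $J\ni0$ is a map $m:J\to X$ such that $m-e_3\in L^\infty(J,H^1)\cap C(J,L^2)$,
\[
\pa_tm=\diver(m\times\nabla m)+m_3\,m\times e_3\quad\text{in the sense of distributions,}
\]
and $E(m(t))\le E(m(0))$ for all $t\in J$.

A soliton $Q$ is \emph{orbitally stable} if to each $\eps>0$ there corresponds $\delta>0$ such that every weak solution, on any interval $J\ni 0$, satisfies
\[
\dist_{H^1}(m(0),\mathcal O(Q))<\delta\quad\Longrightarrow\quad \dist_{H^1}(m(t),\mathcal O(Q))<\eps\quad\forall t\in J .
\]
\end{definition}

The definition covers smooth solutions on their whole life span. It also covers global solutions obtained by weak compactness, as in \cite{SSB}, whose degree could a priori jump.

\medskip

Let us place the problem among related ones. Without anisotropy, \eqref{LL} is the Schr\"odinger map equation. Its stationary solutions of least energy are harmonic maps, and smooth solutions starting arbitrarily close to those of degree one can blow up \cite{MRR,Per}. With easy-plane anisotropy the relevant objects are travelling waves; see \cite{dLG} for their stability on the line, and \cite{JLW} for recent existence results in higher dimension. In chiral magnets, where the energy contains an additional first order term, C.~Melcher \cite{Mel} found minimizers of unit degree by comparison with the level $4\pi$, and X.~Li and C.~Melcher \cite{LM} proved that the axisymmetric skyrmion is a strict local minimizer for large external field.

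Our starting point is the work of N.~Soave \cite{So} on the Sobolev critical nonlinear Schr\"odinger equation with prescribed mass, which builds on \cite{BN} and \cite{Jea}. Its key idea is to treat the two sources of non-compactness separately. The behavior of the energy under dilations fixes the sign of the frequency and prevents the loss of mass, while a strict comparison with the energy of a bubble prevents concentration. (The stability of the local minimizers found in \cite{So} was proved later in \cite{JJLV}.) Since a level set of $N$ is an $L^2$-sphere, the same point of view applies to \eqref{LL}. For $a>0$ and $d\in\Z$ we set
\[
S_{a,d}:=\{m\in X:\ N(m)=a,\ \deg m=d\},\qquad I_d(a):=\inf_{S_{a,d}}E,
\]
and we call \emph{ground state} a minimizer of $E$ on $S_{a,d}$. No symmetry is required of the competitors.

\subsection{Main results} The first theorem describes the ground states completely.

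\begin{theorem}\label{thm: main}
Let $d\in\Z\setminus\{0\}$ and $a>0$. There exists exactly one soliton $Q_{a,d}$ of degree $d$ and mass $a$. Moreover:
\begin{itemize}
\item[1)] The set of the ground states on $S_{a,d}$ is $\mathcal O(Q_{a,d})$, and
\[
4\pi|d|<I_d(a)\le\sqrt{16\pi^2d^2+8\pi a}.
\]
\item[2)] If $m_n\in X$, $\deg m_n=d$, $N(m_n)\to a$ and $\limsup_n E(m_n)\le I_d(a)$, then
\[
\dist_{H^1}(m_n,\mathcal O(Q_{a,d}))\to0.
\]
\end{itemize}
\end{theorem}

Next, we compare the prescribed mass problem with the fixed frequency one. Let $\omega_d(a)$ be the frequency of $Q_{a,d}$.

\begin{theorem}\label{thm: freq}
The function $\omega_d$ is a continuous, strictly decreasing bijection from $(0,+\infty)$ onto $(0,1/|d|)$. In particular, there is exactly one soliton of degree $d$ and frequency $\omega$ if $0<\omega<1/|d|$, and there is none otherwise.
\end{theorem}

Finally, we come to the question raised above.

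\begin{theorem}\label{thm: stab}
Every soliton, of any degree $d\neq0$ and of any frequency, is orbitally stable.
\end{theorem}

\begin{remark}
We claim no novelty for the existence of equivariant profiles, nor for the range of frequencies, see \cite{GS,KIK}. What we believe to be new is the minimality among all the maps of given degree and mass, the uniqueness and monotonicity statements, and Theorem \ref{thm: stab}. Note that no spectral, non-degeneracy or slope condition is assumed, and that we obtain the stability of each single orbit, rather than of a set of minimizers. By Theorem \ref{thm: main}, a minimizer of $E$ among the equivariant maps of given degree and mass also belongs to $\mathcal O(Q_{a,d})$.
\end{remark}

\begin{remark}
Theorem \ref{thm: stab} shows that a solution starting near a soliton can never concentrate a harmonic sphere, in contrast with the isotropic case. We do not prove that smooth data near a soliton remain smooth for all times. Solutions to \eqref{ode} which are not monotone, and solitons of degree zero, are not discussed here.
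\end{remark}

The scheme of \cite{So} reduces the existence of ground states to the strict inequalities
\begin{equation}\label{strict}
I_d(a)<4\pi|d|+a,\qquad I_d(a)<I_k(a)+4\pi|d-k|\quad\forall k\neq d .
\end{equation}
Inequalities of the second type go back to \cite{BC} in the theory of harmonic maps. To prove them, and to identify the minimizers, we need two more ingredients.

The first one is a rearrangement which keeps track of the degree. On each level curve of $m_3$ the azimuth of $m$ winds $\deg m$ times, and this bounds $D(m)$ from below. Level set estimates of this kind are classical, see \cite{Tal} and, for sphere-valued maps, \cite{San}. The Schwarz rearrangement of $m_3$ may increase the angular part of the energy. We therefore also \emph{steepen} the profile wherever it is flatter than a harmonic map. This lowers the anisotropy energy at fixed mass.

The second one is a hidden convexity of the energy of the solitons, when it is written in terms of the \emph{height function} of $1-m_3$. This change of variables was introduced in \cite{DYY} for aggregation-diffusion equations, and was applied to Sobolev seminorms in \cite{DV}. We show that the convexity survives both the curvature of the target and the angular energy.

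\medskip

\noindent\textbf{Structure of the paper, and notation.} Section \ref{sec: pre} gathers preliminary facts. In Section \ref{sec: comp} we show that \eqref{strict} implies compactness. The rearrangement is constructed in Section \ref{sec: rear}, and is used in Section \ref{sec: ex} to prove existence and symmetry of ground states. Section \ref{sec: uniq} deals with uniqueness and completes the proof of Theorem \ref{thm: main}. Theorems \ref{thm: freq} and \ref{thm: stab} are proved in Sections \ref{sec: freq} and \ref{sec: dyn}.

The reflection $x_2\mapsto-x_2$ preserves \eqref{LL}, $E$ and $N$, and reverses the degree. Thus $I_{-d}=I_d$, and it suffices to prove the theorems for $d\ge1$. We write $|\cdot|_p$ for the norm of $L^p(\R^2)$. Given $m\in X$, we put
\[
\rho:=1-m_3\in[0,2],\qquad \mu(s):=|\{\rho>s\}|,\qquad z(s):=s(2-s),\qquad 0<s<2,
\]
so that $1-m_3^2=z(\rho)$. The letter $C$ stands for positive constants whose value is irrelevant.

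\section{Preliminaries}\label{sec: pre}

\subsection*{The degree and the Bogomolny inequality} Smooth maps which equal $e_3$ outside a compact set are dense in $X$, see \cite{SU} or \cite{BC,Mel}. The functionals $D$, $W$, $N$ and $\deg$ are continuous on $X$. We have
\[
D(m)\pm4\pi\deg m=\frac12\int_{\R^2}|\pa_1m\pm m\times\pa_2m|^2,\qquad\text{whence}\quad D(m)\ge4\pi|\deg m| .
\]
The last integral is lower semicontinuous under weak convergence in $H^1$. Using both signs, we see that if $m_n-e_3\weak m-e_3$ in $H^1$ and $\deg m_n=d$, then
\begin{equation}\label{lsc}
\liminf_{n\to\infty}D(m_n)\ge D(m)+4\pi|d-\deg m| .
\end{equation}
We also record that
\begin{equation}\label{NW}
N(m)-W(m)=\frac12\int_{\R^2}\rho^2=\frac18|m-e_3|_4^4\le C\,N(m)D(m),
\end{equation}
by the Gagliardo--Nirenberg inequality.

\subsection*{Behavior of $E$ under dilations} The dilation $m(\cdot/\ell)$ leaves $D$ and the degree unchanged, and multiplies $W$ and $N$ by $\ell^2$. Each fiber $\{m(\cdot/\ell):\ell>0\}$ with $m\not\equiv e_3$ therefore contains exactly one map of mass $a$, and
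\begin{equation}\label{fiber}
I_d(a)=\inf\left\{D(m)+a\,\frac{W(m)}{N(m)}:\ m\in X,\ m\not\equiv e_3,\ \deg m=d\right\}.
\end{equation}
In particular $I_d$ is concave, and hence continuous, on $(0,+\infty)$.

\begin{lemma}\label{lem: reg}
Let $d\in\Z$, and let $m$ be a ground state on $S_{a,d}$. Then $m$ is real analytic, tends to $e_3$ at infinity, and solves \eqref{stat} with $\omega=W(m)/a\in(0,1)$.
\end{lemma}

\begin{proof}
The map $m$ achieves the infimum in \eqref{fiber}. Differentiating along $(m+t\xi)/|m+t\xi|$ with $\xi\in C_c^\infty(\R^2,\R^3)$, we find that $m$ solves \eqref{stat} weakly, with $\omega=W(m)/a$. Thus $-\Delta m-|\nabla m|^2m=g$ with $g\in L^2\cap L^\infty$.

We use three known facts. First, in dimension two an $H^1_{\rm loc}$ solution with bounded $g$ belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$ (H\'elein's theorem, see \cite[Chapter 4]{Mos}); hence $m$ is smooth. Second, smooth solutions to analytic elliptic systems are analytic \cite{Mor}. Third, if the Dirichlet energy in $B_1(x)$ is below a universal constant, then
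\[
\|\nabla m\|_{H^1(B_{1/2}(x))}\le C\big(\|\nabla m\|_{L^2(B_1(x))}+\|g\|_{L^2(B_1(x))}\big),
\]
see \cite{DT}. Therefore $m-e_3$ tends to $0$ in $H^2(B_{1/2}(x))$ as $|x|\to\infty$, and so uniformly. Finally, $0<W(m)<N(m)$ because $m\not\equiv e_3$.
\end{proof}

\subsection*{Distribution functions and equivariant maps} By the layer cake formula,
\begin{equation}\label{cake}
N(m)=\int_0^2\mu(s)\,ds,\qquad W(m)=\int_0^2(1-s)\mu(s)\,ds .
\end{equation}
The following comparison will be used to decrease $W$ at fixed mass.

\begin{lemma}\label{lem: cheb}
Let $\mu\ge0$ and $\nu>0$ have the same finite integral on $(0,2)$, and let $\mu/\nu$ be non-increasing. Then $\int_0^2s\mu\,ds\le\int_0^2s\nu\,ds$, with equality only if $\mu=\nu$ a.e.
\end{lemma}

\begin{proof}
There is $s_1\in[0,2]$ such that $(s-s_1)(\nu-\mu)\ge0$ a.e. It suffices to integrate this inequality.
\end{proof}

An equivariant map with monotone profile is conveniently described by the slope $\sigma=r|\theta'|/\sin\theta$, seen as a function of $s=\rho(r)$. The equivariant harmonic maps of degree $d$ correspond to $\sigma\equiv d$.

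\begin{lemma}\label{lem: equiv}
Let $d\ge1$, and let $\sigma\in L^1(0,2)$ with $\sigma\ge d$. Let $\mu\in L^1(0,2)$ be positive and locally absolutely continuous, with
\begin{equation}\label{mu sigma}
-\frac{\mu'}{\mu}=\frac2{z\sigma}\qquad\text{a.e. in }(0,2).
\end{equation}
Then there is $m\in X$ of the form \eqref{equiv}, of degree $d$, such that $1-m_3$ has distribution function $\mu$ and
\begin{equation}\label{D sigma}
D(m)=\pi\int_0^2\Big(\sigma+\frac{d^2}\sigma\Big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Define $\theta(r)\in(0,\pi)$ by $\mu(1-\cos\theta(r))=\pi r^2$ when $\mu(2^-)<\pi r^2<\mu(0^+)$. Extend it by $\pi$ for smaller $r$ and by $0$ for larger $r$. Since $\mu'<0$ a.e., the function $\theta$ is absolutely continuous, and \eqref{mu sigma} reads $r|\theta'|=\sigma\sin\theta$. The change of variable $s=1-\cos\theta(r)$ turns
\[
D(m)=\pi\int_0^\infty\Big(\theta'^2+\frac{d^2}{r^2}\sin^2\theta\Big)r\,dr
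\]
into \eqref{D sigma}, which is finite. Also $N(m)=\int\mu<\infty$. Hence $m\in X$, and $\deg m=-\frac d2\int_0^\infty\theta'\sin\theta\,dr=d$.
\end{proof}

For constant $\sigma\equiv K\ge1$, the solutions to \eqref{mu sigma} are the multiples of
\[
\nu_K(s):=\Big(\frac{2-s}s\Big)^{1/K}.
\]
If $K>1$, then $\nu_K$ is integrable and, in terms of the Beta function,
\begin{equation}\label{beta}
\frac{\int_0^2s\,\nu_K\,ds}{\int_0^2\nu_K\,ds}=2\,\frac{B(2-1/K,\,1+1/K)}{B(1-1/K,\,1+1/K)}=1-\frac1K .
\end{equation}
These profiles play the role of the truncated bubbles in \cite{BN,So}.

\begin{lemma}\label{lem: test}
For $d\ge1$ and $a>0$ we have $I_d(a)\le\sqrt{16\pi^2d^2+8\pi a}<4\pi d+a$.
\end{lemma}

\begin{proof}
For $K>d$, Lemma \ref{lem: equiv} gives a map of degree $d$ with $D=2\pi(K+d^2/K)$, and $W/N=1/K$ by \eqref{cake} and \eqref{beta}. Hence $I_d(a)\le2\pi K+(2\pi d^2+a)/K$, by \eqref{fiber}. Choosing $K=(d^2+a/2\pi)^{1/2}$ gives the first inequality. The second one follows by squaring.
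\end{proof}

\section{Compactness of minimizing sequences}\label{sec: comp}

The next statement is our counterpart of \cite[Proposition 3.1]{So}. The case $d=0$ is included, since it will be needed in an induction on the degree.

\begin{proposition}\label{prop: comp}
Let $d\ge0$ and $a>0$, and suppose that \eqref{strict} holds. Let $m_n\in X$ satisfy $\deg m_n=d$, $N(m_n)\to a$ and $\limsup_nE(m_n)\le I_d(a)$. Then, up to translations and to a subsequence, $m_n$ converges in $X$ to a ground state on $S_{a,d}$.
\end{proposition}

\begin{proof}
The sequence $m_n-e_3$ is bounded in $H^1$, and $E(m_n)\to I_d(a)$ by \eqref{fiber}. We pass to subsequences without further notice.

\medskip

\noindent\textbf{Step 1)} \emph{A nontrivial weak limit.} Since $D(m_n)\ge4\pi d$, the first inequality in \eqref{strict} gives $\limsup_nW(m_n)<a$. By \eqref{NW}, $m_n-e_3$ does not tend to $0$ in $L^4$. By Lions' lemma \cite[Lemma I.1]{Lio}, after translations we have $m_n-e_3\weak m-e_3$ in $H^1$, with $m\in X$ and $m\not\equiv e_3$.

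\medskip

\noindent\textbf{Step 2)} \emph{Splitting.} Let $L_n\to\infty$ so slowly that $\|m_n-m\|_{L^2(B_{2L_n})}\to0$. By Fubini's theorem there is $r_n\in(L_n,2L_n)$ such that the trace of $m_n$ on $\pa B_{r_n}$ is of class $H^1$ and
\[
\int_{\pa B_{r_n}}\big(|\nabla m_n|^2+|m_n-e_3|^2\big)\le\frac C{L_n}.
\]
In particular $\sup_{\pa B_{r_n}}|m_n-e_3|\to0$. Set
\[
g_n(x):=\big(1-\big||x|-r_n\big|\big)_+\Big(m_n\Big(r_n\frac x{|x|}\Big)-e_3\Big),\qquad w_n:=\frac{e_3+g_n}{|e_3+g_n|}.
\]
Then $w_n\to e_3$ in $X$, and $w_n=m_n$ on $\pa B_{r_n}$. Let $m_n^1$ equal $m_n$ inside $B_{r_n}$ and $w_n$ outside. Let $m_n^2$ equal $w_n$ inside and $m_n$ outside. Both maps are in $X$, we have $|m_n^1-m|_2\to0$, and
\[
G(m_n^1)+G(m_n^2)=G(m_n)+G(w_n)=G(m_n)+o(1)\qquad\text{for }G=D,\ W,\ N,\ \deg .
\]
We can suppose that $\deg m_n^i=d_i$ is constant, and that $D(m_n^i)\to D_i$, $W(m_n^i)\to W_i$, $N(m_n^i)\to a_i$. Thus
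\[
d_1+d_2=d,\qquad a_1+a_2=a,\qquad D_1+D_2+W_1+W_2=I_d(a).
\]
Moreover $D_1\ge D(m)>0$, and $W_1=W(m)<N(m)=a_1$.

\medskip

\noindent\textbf{Step 3)} \emph{No mass is lost.} Assume that $a_2>0$. Choose $i\in\{1,2\}$ with $W_i/a_i\le(W_1+W_2)/a$, and let $j$ be the other index. Applying \eqref{fiber} to $m_n^i$, we get
\begin{equation}\label{split}
I_d(a)\ge D_j+D_i+a\frac{W_i}{a_i}\ge D_j+I_{d_i}(a).
\end{equation}
Now $D_j\ge4\pi|d_j|=4\pi|d-d_i|$, so the second inequality in \eqref{strict} forces $d_i=d$. Then \eqref{split} gives $D_j=0$, that is $j=2$ and $i=1$. By \eqref{NW} we have $W_2=a_2$. Since $W_1<a_1$, it follows that $W_1/a_1<(W_1+W_2)/a$. Hence the first inequality in \eqref{split} is strict, and $I_d(a)>I_d(a)$, which is absurd. Therefore $N(m)=a$, and $|m_n-m|_2\to0$.

\medskip

\noindent\textbf{Step 4)} \emph{No bubble appears.} By Step 3, $W(m_n)\to W(m)$. With $k=\deg m$, estimate \eqref{lsc} yields
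\[
I_d(a)\ge E(m)+4\pi|d-k|\ge I_k(a)+4\pi|d-k| .
\]
By \eqref{strict}, $k=d$. Thus $m$ is a ground state and $D(m_n)\to D(m)$, so that the convergence is strong.
\end{proof}

\section{A rearrangement with prescribed degree}\label{sec: rear}

\begin{proposition}\label{prop: rear}
Let $m\in X$ be smooth and non-constant, with $m(x)\to e_3$ as $|x|\to\infty$, and let $k=\deg m$. For every $d\ge1$ there exists $\tilde m\in X$, with $\deg\tilde m=d$ and $N(\tilde m)=N(m)$, such that:
\begin{itemize}
\item[1)] If $|k|<d$, then $E(\tilde m)<E(m)+4\pi(d-|k|)$.
\item[2)] If $|k|\ge d$, then $E(\tilde m)\le E(m)$.
\item[3)] If $k=d$ and $E(\tilde m)=E(m)$, then for every regular value $s\in(0,2)$ of $\rho$ the set $\{\rho>s\}$ is a disc. On its boundary $|\nabla\rho|$ is constant, and the azimuth $\varphi=\arg(m_1+im_2)$ has zero normal derivative and constant tangential derivative.
\end{itemize}
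\end{proposition}

\begin{proof}
Let $s^*:=\max\rho\in(0,2]$. If $k\ne0$ then $m$ is onto, and $s^*=2$. The regular values of $\rho$ form an open subset of $(0,s^*)$, which has full measure by Sard's theorem. For such a value, $\Gamma_s:=\{\rho=s\}$ is a non-empty compact curve, and we define $\sigma(s)>0$ by
\[
\int_{\Gamma_s}|\nabla\rho|=2\pi z(s)\sigma(s).
\]
For $s>s^*$ we put $\sigma(s)=0$. This happens only if $k=0$, and then $k^2/\sigma$ is understood to be $0$.

\medskip

\noindent\textbf{Step 1)} \emph{Two inequalities on the level curves.} The restriction of $m$ to $\Gamma_s$, oriented as the boundary of $\{\rho>s\}$, covers the parallel $\{m_3=1-s\}$ with total degree $\pm k$. Therefore, denoting by $\pa_\tau$ the tangential derivative,
\begin{equation}\label{wind}
(2\pi k)^2=\Big(\int_{\Gamma_s}\pa_\tau\varphi\Big)^2\le2\pi z\sigma\int_{\Gamma_s}\frac{|\nabla\varphi|^2}{|\nabla\rho|}.
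\end{equation}
In $\{0<\rho<2\}$ we have $|\nabla m|^2=|\nabla\rho|^2/z(\rho)+z(\rho)|\nabla\varphi|^2$. The coarea formula and \eqref{wind} give
\begin{equation}\label{D low}
D(m)\ge\pi\int_0^2\Big(\sigma+\frac{k^2}\sigma\Big)\,ds .
\end{equation}
In particular $\sigma\in L^1(0,2)$. On the other hand, $-\mu'(s)=\int_{\Gamma_s}|\nabla\rho|^{-1}$ at regular values. By the isoperimetric and Cauchy--Schwarz inequalities,
\begin{equation}\label{iso}
4\pi\mu\le|\Gamma_s|^2\le-2\pi z\sigma\mu',\qquad\text{so that}\qquad-\frac{\mu'}\mu\ge\frac2{z\sigma}.
\end{equation}

\medskip

\noindent\textbf{Step 2)} \emph{Construction of $\tilde m$.} For a constant $c>0$, let
\[
\tilde\sigma:=\max\{\sigma,d\},\qquad\tilde\mu(s):=c\,\exp\Big(-\int_1^s\frac{2\,dt}{z(t)\tilde\sigma(t)}\Big).
\]
The function $\log\mu$ is non-increasing on $(0,s^*)$, so its increments are at most the integrals of its derivative. By \eqref{iso}, $\mu/\tilde\mu$ is non-increasing on $(0,s^*)$. It vanishes on $[s^*,2)$. In particular $\tilde\mu\le C\mu$ near $0$, and $\tilde\mu$ is integrable. We fix $c$ in such a way that $\int\tilde\mu=\int\mu$, and we let $\tilde m$ be the map which Lemma \ref{lem: equiv} associates with $\tilde\sigma$ and $\tilde\mu$. By \eqref{cake} and Lemma \ref{lem: cheb},
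\begin{equation}\label{W less}
N(\tilde m)=N(m),\qquad W(\tilde m)\le W(m),\quad\text{with equality only if }\tilde\mu=\mu\text{ a.e.}
\end{equation}
By \eqref{D sigma} and \eqref{D low},
\begin{equation}\label{D less}
D(\tilde m)-D(m)\le\pi\int_0^2\kappa\,ds,\qquad\kappa:=\tilde\sigma+\frac{d^2}{\tilde\sigma}-\sigma-\frac{k^2}\sigma .
\end{equation}

\medskip

\noindent\textbf{Step 3)} \emph{Proof of} (1). Let $|k|<d$. Where $\sigma\ge d$, we have $\kappa=(d^2-k^2)/\sigma<2(d-|k|)$. Where $\sigma<d$, we have $\kappa=2d-\sigma-k^2/\sigma\le2(d-|k|)$, with equality only if $\sigma=|k|$. Hence $E(\tilde m)\le E(m)+4\pi(d-|k|)$, and equality would imply $\sigma=|k|$ and $\mu=\tilde\mu$ a.e. This is impossible for $k=0$, since $\sigma>0$ a.e. in $(0,s^*)$. It is impossible for $k\neq0$ too, since \eqref{iso} would give
\[
-\frac{\mu'}\mu\ge\frac2{|k|z}>\frac2{dz}=-\frac{\tilde\mu'}{\tilde\mu}\qquad\text{a.e.}
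\]

\medskip

\noindent\textbf{Step 4)} \emph{Proof of} (2) \emph{and} (3). The function $t+d^2/t$ has a strict minimum at $t=d$. Hence, if $|k|\ge d$, then $\kappa\le0$, with $\kappa<0$ where $\sigma<d$. This proves (2).

Let $k=d$ and $E(\tilde m)=E(m)$. Then equality holds in \eqref{D low}, \eqref{W less} and \eqref{D less}, and $\kappa=0$ a.e. Thus $\tilde\sigma=\sigma$ and $\tilde\mu=\mu$ a.e., so that \eqref{wind} and \eqref{iso} are equalities for a.e. $s$. All the terms involved are continuous on the open set of regular values, and hence the equalities hold at every regular value. Equality in \eqref{iso} means that $\{\rho>s\}$ is a disc and that $|\nabla\rho|$ is constant on $\Gamma_s$. Equality in \eqref{wind} means that $\nabla\varphi$ is tangential and that $\pa_\tau\varphi$ is proportional to $|\nabla\rho|$.
\end{proof}

\section{Existence and symmetry of ground states}\label{sec: ex}

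\begin{lemma}\label{lem: strict}
The inequalities \eqref{strict} hold for every $d\ge1$ and $a>0$. In particular, $I_d(a)$ is achieved.
\end{lemma}

\begin{proof}
We fix $a$ and omit it from the notation. We first observe that
\begin{equation}\label{mono}
I_d\le I_k\qquad\text{whenever }|k|\ge d\ge0 .
\end{equation}
For $d\ge1$, we approximate $m\in S_{a,k}$ by smooth maps equal to $e_3$ outside a compact set, apply Proposition \ref{prop: rear}-(2), and adjust the mass by means of \eqref{fiber}. For $d=0$, we replace $m$ by $((m_1^2+m_2^2)^{1/2},0,m_3)$, which has degree zero, the same mass, and no larger energy.

By \eqref{mono}, the second inequality in \eqref{strict} holds whenever $|k|\ge d$ and $k\ne d$. In particular, by Proposition \ref{prop: comp}, the level $I_0$ is achieved if $I_0<a$.

Now we argue by induction on $d\ge1$, assuming that $I_1,\dots,I_{d-1}$ are achieved. The first inequality in \eqref{strict} is given by Lemma \ref{lem: test}, and it remains to consider $|k|<d$. If $k=0$ and $I_0\ge a$, then $I_d<4\pi d+a\le I_0+4\pi d$. In all the other cases $I_k$ is achieved. By Lemma \ref{lem: reg} we can apply Proposition \ref{prop: rear}-(1) to a minimizer, and we obtain
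\[
I_d<I_k+4\pi(d-|k|)\le I_k+4\pi|d-k| .
\]
Thus \eqref{strict} holds, and $I_d$ is achieved by Proposition \ref{prop: comp}.
\end{proof}

\begin{lemma}\label{lem: sym}
Let $d\ge1$, and let $m$ be a ground state on $S_{a,d}$. Then $m\in\mathcal O(Q)$ for some soliton $Q$ of degree $d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: reg} we can apply Proposition \ref{prop: rear} with $k=d$. By minimality, we are in case (3).

Let $U=\{s_1<\rho<s_2\}$, where $[s_1,s_2]\subset(0,2)$ consists of regular values. In $U$ we have $|\nabla\rho|=G(\rho)$ for a smooth positive function $G$. If $\Psi'=1/G$, then $|\nabla\Psi(\rho)|=1$, and hence the level curves of $\rho$ in $U$ are parallel. Being circles, they are concentric. After a translation, $U$ is an annulus centered at $0$, in which $\rho$ is radial, $\pa_r\varphi=0$ and $\pa_\chi\varphi=\pm d$. That is,
\[
\pa_\chi m=\pm d\,e_3\times m,\qquad m_1\,(x\cdot\nabla m_2)-m_2\,(x\cdot\nabla m_1)=0\qquad\text{in }U .
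\]
By analyticity, both identities hold in $\R^2$. The first one says that $\rho$ is radial and that $m_1+im_2=f(r)e^{\pm id\chi}$.

Almost all the superlevel sets of $\rho$ are discs, so $\rho$ is non-increasing in $r$. Being analytic and non-constant, it decreases strictly from $\rho(0)=2$ to $0$. Hence $f(r)\ne0$ for $r>0$, and the second identity shows that $f$ has constant argument. The sign is $+$ because $\deg m=d$. Up to a rotation $R_\alpha$, the map $m$ is then of the form \eqref{equiv} with $\theta$ decreasing, and \eqref{stat} reduces to \eqref{ode}.
\end{proof}

\section{Uniqueness}\label{sec: uniq}

In this section $d\ge1$. We begin with a Pohozaev identity, written in the variable $s=\rho$.

\begin{lemma}\label{lem: poh}
Let $Q$ be a soliton of degree $d$, frequency $\omega$ and mass $a$, and let $s_0:=1-\omega$. Then:
\begin{itemize}
\item[1)] $\omega=W(Q)/a\in(0,1/d)$, and $\theta'<0$.
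\item[2)] As a function of $s=\rho(r)$, the slope $\sigma=r|\theta'|/\sin\theta$ is smooth, satisfies $\sigma>d$, \eqref{mu sigma} and \eqref{D sigma}, and
\begin{equation}\label{P}
P(s):=z(\sigma^2-d^2)=\frac2\pi\int_0^s(s_0-t)\mu(t)\,dt=\frac2\pi\int_s^2(t-s_0)\mu(t)\,dt .
\end{equation}
\item[3)] $\mu(2^-)=0$, and $\mu(s)\le Cs^{-1/4}$ for $s$ near $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider at first $P=r^2\theta'^2-d^2\sin^2\theta$ as a function of $r$. By \eqref{ode},
\[
\frac{dP}{dr}=2r^2(s_0-\rho)\rho'.
\]
The right hand side is integrable, since $\int_0^\infty r^2|\rho'|\,dr=a/\pi$. Thus $P$ has limits at $0$ and at $+\infty$. Both vanish, because $\int_0^\infty|P|\,dr/r\le CD(Q)<\infty$. Integrating, with the change of variable $t=\rho(r)$, $\mu(t)=\pi r^2$, we obtain the two integral expressions in \eqref{P}. In particular $\int_0^2(s_0-t)\mu\,dt=0$. By \eqref{cake} this means that $\omega=W(Q)/a$, and so $\omega,s_0\in(0,1)$.

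The first integral in \eqref{P} is positive for $s\le s_0$, and the second one for $s\ge s_0$. Hence $\theta'<0$ and $\sigma>d$. Identities \eqref{mu sigma} and \eqref{D sigma} follow as in Lemma \ref{lem: equiv}. If $d\ge2$, then $\nu_d/\mu$ is strictly decreasing, because $\sigma>d$. Lemma \ref{lem: cheb} (applied to a multiple of $\nu_d$) and \eqref{beta} give $s_0>1-1/d$, that is $\omega<1/d$.

Finally, $0<\theta<\pi$ implies $\mu(2^-)=0$ and $\mu(0^+)=+\infty$. For $s\le s_0/2$, \eqref{P} gives $\sigma^2\ge P/(2s)\ge s_0\mu(s)/(2\pi)$, so that $\sigma(0^+)=+\infty$. By \eqref{mu sigma}, $-\mu'/\mu\le1/(4s)$ near $0$, and (3) follows.
\end{proof}

\begin{proposition}\label{prop: uniq}
Two solitons of degree $d$ with the same mass coincide.
\end{proposition}

\begin{proof}
Let $Q_0$, $Q_1$ be solitons of mass $a$, possibly with different frequencies. We attach the index $i\in\{0,1\}$ to the quantities $\mu$, $\sigma$ associated with $Q_i$. The symbols $P$ and $s_0$ refer to $Q_0$.

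\medskip

\noindent\textbf{Step 1)} \emph{The height functions.} Let $H_i:(0,a)\to(0,2)$ be the inverse of $s\mapsto\int_0^s\mu_i$. We denote its variable by $y$, and from now on we regard $\mu_i$, $\sigma_i$ and $z_i:=z(H_i)$ as functions of $y$, through $s=H_i(y)$. By \eqref{mu sigma},
\begin{equation}\label{H}
H_i'=\frac1{\mu_i}>0,\qquad H_i''=\frac{2(H_i')^2}{z_i\sigma_i}>0 .
\end{equation}
By \eqref{cake} and \eqref{D sigma},
\begin{equation}\label{E H}
E(Q_i)=a+\int_0^a(\pi f_i-H_i)\,dy,\qquad f_i:=H_i'\Big(\sigma_i+\frac{d^2}{\sigma_i}\Big).
\end{equation}

\medskip

\noindent\textbf{Step 2)} \emph{Convexity.} Let
\[
h:=H_1-H_0,\qquad p:=\sigma_0-\frac{d^2}{\sigma_0}>0,\qquad B:=\sigma_0+\frac{d^2}{\sigma_0}+2p .
\]
The function $\tau\mapsto\tau^{-2}+d^2\tau^2$ is convex on $(0,+\infty)$. Its value at $\sigma_1^{-1/2}$ lies above its tangent line at $\sigma_0^{-1/2}$, that is
\[
\sigma_1+\frac{d^2}{\sigma_1}\ge B-2p\sqrt{\frac{\sigma_0}{\sigma_1}} .
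\]
We multiply by $H_1'$, and use \eqref{H} and the fact that $p>0$:
\[
f_1\ge BH_1'-2pH_0'\sqrt{\frac{z_1H_1''}{z_0H_0''}}\ge BH_1'-pH_0'\Big(\frac{z_1}{z_0}+\frac{H_1''}{H_0''}\Big).
\]
Now $f_0=BH_0'-2pH_0'$, and $z_1-z_0=z'(H_0)h-h^2$. Therefore
\begin{equation}\label{conv}
f_1-f_0\ge Bh'-Kh''-\frac{pH_0'}{z_0}\big(z'(H_0)h-h^2\big),\qquad K:=\frac{pH_0'}{H_0''}=\frac{P\mu_0}2,
\end{equation}
where the last equality follows from \eqref{H} and $P=z_0\sigma_0p$.

\medskip

\noindent\textbf{Step 3)} \emph{Use of the equation.} We write $\pa_s=\mu_0\,d/dy$ for the derivative with respect to $s=H_0(y)$. By \eqref{mu sigma} and \eqref{P},
\[
\pa_s\mu_0=-\frac{2\mu_0}{z_0\sigma_0},\qquad\pa_sP=\frac2\pi(s_0-s)\mu_0 .
\]
Hence $K'=\frac12\pa_sP-p$, and
\[
\Lambda:=B+K'=2\sigma_0+\frac1\pi(s_0-s)\mu_0 .
\]
Differentiating $P=z_0(\sigma_0^2-d^2)$, we also find
\[
2\pa_s\sigma_0=\frac{\pa_sP}{z_0\sigma_0}-\frac{p\,z'(s)}{z_0}=-\frac1\pi(s_0-s)\,\pa_s\mu_0-\frac{p\,z'(s)}{z_0}.
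\]
Thus $\pa_s\Lambda=-p\,z'(s)/z_0-\mu_0/\pi$, that is
\[
\Lambda'=-\frac{pH_0'}{z_0}\,z'(H_0)-\frac1\pi .
\]
Since $Bh'-Kh''=(\Lambda h-Kh')'-\Lambda'h$, inequality \eqref{conv} becomes
\begin{equation}\label{calib}
f_1-f_0-\frac h\pi\ge(\Lambda h-Kh')'+\frac{pH_0'}{z_0}\,h^2\qquad\text{in }(0,a).
\end{equation}

\medskip

\noindent\textbf{Step 4)} \emph{The boundary terms.} We claim that $\Lambda h-Kh'\to0$ at both ends of $(0,a)$. Recall that $H_i$ is convex and increasing, with $H_i(0^+)=0$ and $H_i(a^-)=2$.

Let $y\to a$, so that $s\to2$, $h\to0$ and $\mu_0\to0$. By \eqref{P},
\[
P\le C(a-y)\le C(2-s)\mu_0 .
\]
Hence $\sigma_0$ and $\Lambda$ are bounded, and $\Lambda h\to0$. By convexity $(a-y)H_i'\le2$, and so $|Kh'|\le C\mu_0\to0$.

Let $y\to0$, so that $s\to0$. By convexity, $|h|\le2y/a$ and $h'$ is bounded. By Lemma \ref{lem: poh}-(3) and \eqref{P},
\[
\mu_0\le Cs^{-1/4},\qquad P\le Cy\le Cs^{3/4},\qquad\sigma_0^2=d^2+\frac P{z_0}\le Cs^{-1/4}.
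\]
Thus $|\Lambda h|+|Kh'|\le Cs^{1/2}\to0$, and the claim is proved.

\medskip

Integrating \eqref{calib} and recalling \eqref{E H}, we conclude that
\[
E(Q_1)-E(Q_0)\ge\pi\int_0^a\frac{pH_0'}{z_0}\,h^2\,dy\ge0 .
\]
Exchanging $Q_0$ and $Q_1$, we see that the two energies are equal. Hence $h\equiv0$, the distribution functions agree, and $Q_0=Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Ground states exist by Lemma \ref{lem: strict}, and each of them lies in the orbit of a soliton of mass $a$ by Lemma \ref{lem: sym}. By Proposition \ref{prop: uniq} there is only one such soliton. Since $E$, $N$ and the degree are constant on its orbit, the set of the ground states is $\mathcal O(Q_{a,d})$. The bounds on $I_d(a)$ follow from $D\ge4\pi d$, $W>0$ and Lemma \ref{lem: test}. Point (2) follows by applying Proposition \ref{prop: comp} to an arbitrary subsequence.
\end{proof}

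\section{Behavior of the frequency as the mass varies}\label{sec: freq}

\begin{proof}[Proof of Theorem \ref{thm: freq}]
We fix $d\ge1$, and write $Q_a$, $\omega(a)$, $I(a)$. By Lemma \ref{lem: poh}, $\omega(a)=W(Q_a)/a\in(0,1/d)$.

\medskip

\noindent\textbf{Step 1)} \emph{Monotonicity and continuity.} Let $b\ne a$, and let $\ell^2=b/a$. The map $Q_a(\cdot/\ell)\in S_{b,d}$ is not a ground state. Otherwise, by Lemma \ref{lem: reg}, it would solve \eqref{stat} with the same frequency as $Q_a$. Comparing the two equations \eqref{ode}, we would get $(\ell^2-1)\sin\theta(\cos\theta-\omega(a))\equiv0$, which is false. Therefore
\[
I(b)<D(Q_a)+b\,\omega(a)=I(a)+(b-a)\,\omega(a).
\]
Adding the inequality with $a$ and $b$ exchanged, we obtain $(b-a)(\omega(a)-\omega(b))>0$.

If $a_n\to a$, then $E(Q_{a_n})=I(a_n)\to I(a)$. By Theorem \ref{thm: main}-(2), $W(Q_{a_n})\to W(Q_a)$, and hence $\omega$ is continuous.

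\medskip

\noindent\textbf{Step 2)} \emph{The limits.} As $a\to+\infty$ we have $\omega(a)\le I(a)/a\to0$, by Lemma \ref{lem: test}.

Let $a\to0^+$, and let $\sigma_a$, $\mu_a$ be associated with $Q_a$. By \eqref{D sigma} and Lemma \ref{lem: test},
\[
\pi\int_0^2\frac{(\sigma_a-d)^2}{\sigma_a}\,ds=D(Q_a)-4\pi d<a\to0 .
\]
Since $\sigma_a>d$, this implies that $1/\sigma_a\to1/d$ in $L^1(0,2)$. By \eqref{mu sigma}, the functions $\hat\mu_a:=\mu_a/\mu_a(1)$ converge pointwise to $\nu_d$, and $\hat\mu_a\le\max\{1,\nu_d\}$. By dominated convergence, $\int s\hat\mu_a\to\int s\nu_d<\infty$. Likewise $\int\hat\mu_a\to\int\nu_d$ if $d\ge2$, while $\int\hat\mu_a\to+\infty$ if $d=1$, by Fatou's lemma. In both cases, by \eqref{cake} and \eqref{beta},
\[
1-\omega(a)=\frac{\int_0^2s\hat\mu_a\,ds}{\int_0^2\hat\mu_a\,ds}\to1-\frac1d .
\]
Thus $\omega$ is a bijection onto $(0,1/d)$. The last assertion of the theorem follows, since every soliton of degree $d$ is one of the $Q_a$.
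\end{proof}

\section{Dynamical properties}\label{sec: dyn}

We follow the argument of Cazenave and Lions \cite{CL}. Some care is needed, because a weak solution is not known to be continuous in $X$, nor to preserve its degree. Let $Q$ be a soliton of degree $d$ and mass $a$, and let $\mathcal O=\mathcal O(Q)$. By Theorem \ref{thm: main}, $E(Q)=I_d(a)$.

\begin{lemma}\label{lem: local}
For every $\eps>0$ there is $\eta>0$ with the following property. If $v\in X$, $\dist_{L^2}(v,\mathcal O)\le\eta$ and $E(v)\le E(Q)+\eta$, then $\dist_{H^1}(v,\mathcal O)<\eps$ and $\deg v=d$.
\end{lemma}

\begin{proof}
Let $v_n$ satisfy the assumptions with $\eta_n\to0$. After translations and rotations, $|v_n-Q|_2\to0$. Then $W(v_n)\to W(Q)$, and so $\limsup_nD(v_n)\le D(Q)$. Since $\nabla v_n\weak\nabla Q$ in $L^2$, we infer that $v_n\to Q$ in $X$. In particular $\deg v_n=d$ for large $n$.
\end{proof}

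\begin{proof}[Proof of Theorem \ref{thm: stab}]
Weak solutions conserve the mass. Indeed, the third component of the equation reads
\[
\pa_tm_3=\diver(m_1\nabla m_2-m_2\nabla m_1),
\]
and the vector field on the right is bounded in $L^1(\R^2)$, uniformly in time. It suffices to test with $\zeta(x/L)$, where $\zeta\in C_c^\infty(\R^2)$ equals $1$ near $0$, and to let $L\to\infty$.

Suppose that $Q$ is not orbitally stable. Then there are $\eps>0$, weak solutions $m^n$ and times $t_n$ such that
\[
\dist_{H^1}(m^n(0),\mathcal O)\to0,\qquad\dist_{H^1}(m^n(t_n),\mathcal O)\ge\eps .
\]
Let $\eta$ be given by Lemma \ref{lem: local}. For large $n$ we have $\dist_{L^2}(m^n(0),\mathcal O)<\eta$, and
\[
E(m^n(t))\le E(m^n(0))\le E(Q)+\eta\qquad\text{for all }t .
\]
By Lemma \ref{lem: local}, $\dist_{L^2}(m^n(t_n),\mathcal O)>\eta$. By continuity in $L^2$, there is a time $t_n'$ at which $v_n:=m^n(t_n')$ satisfies $\dist_{L^2}(v_n,\mathcal O)=\eta$. Using Lemma \ref{lem: local} once more, we see that $\deg v_n=d$. Moreover
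\[
N(v_n)=N(m^n(0))\to a,\qquad\limsup_{n\to\infty}E(v_n)\le\lim_{n\to\infty}E(m^n(0))=I_d(a).
\]
Theorem \ref{thm: main}-(2) then gives $\dist_{H^1}(v_n,\mathcal O)\to0$, in contradiction with $\dist_{L^2}(v_n,\mathcal O)=\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} H.~Brezis and J.-M.~Coron. Large solutions for harmonic maps in two dimensions. \emph{Comm. Math. Phys.}, 92:203--215, 1983.

\bibitem{BN} H.~Brezis and L.~Nirenberg. Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents. \emph{Comm. Pure Appl. Math.}, 36:437--477, 1983.

\bibitem{CL} T.~Cazenave and P.-L.~Lions. Orbital stability of standing waves for some nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.}, 85:549--561, 1982.

\bibitem{dLG} A.~de Laire and P.~Gravejat. Stability in the energy space for chains of solitons of the Landau--Lifshitz equation. \emph{J. Differential Equations}, 258:1--80, 2015.

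\bibitem{DV} M.~G.~Delgadino and M.~Vaughan. Continuous symmetrizations and uniqueness of solutions to nonlocal equations. Preprint, 2023.

\bibitem{DYY} M.~G.~Delgadino, X.~Yan, and Y.~Yao. Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations. \emph{Comm. Pure Appl. Math.}, 75:3--59, 2022.

\bibitem{DT} W.~Ding and G.~Tian. Energy identity for a class of approximate harmonic maps from surfaces. \emph{Comm. Anal. Geom.}, 3:543--554, 1995.

\bibitem{GS} S.~Gustafson and J.~Shatah. The stability of localized solutions of Landau--Lifshitz equations. \emph{Comm. Pure Appl. Math.}, 55:1136--1159, 2002.

\bibitem{Jea} L.~Jeanjean. Existence of solutions with prescribed norm for semilinear elliptic equations. \emph{Nonlinear Anal.}, 28:1633--1659, 1997.

\bibitem{JJLV} L.~Jeanjean, J.~Jendrej, T.~T.~Le, and N.~Visciglia. Orbital stability of ground states for a Sobolev critical Schr\"odinger equation. \emph{J. Math. Pures Appl.}, 164:158--179, 2022.

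\bibitem{JLW} R.~Juneman, Z.~Li, and J.~Wei. Finite-energy travelling waves for the easy-plane Landau--Lifshitz equation. Preprint arXiv:2610.41470, 2026.

\bibitem{Kam} T.~Kamppeter et al. Topological and dynamical excitations in a classical 2D easy-axis Heisenberg model. \emph{Eur. Phys. J. B}, 21:93--102, 2001.

\bibitem{KIK} A.~M.~Kosevich, B.~A.~Ivanov, and A.~S.~Kovalev. Magnetic solitons. \emph{Phys. Rep.}, 194:117--238, 1990.

\bibitem{LM} X.~Li and C.~Melcher. Stability of axisymmetric chiral skyrmions. \emph{J. Funct. Anal.}, 275:2817--2844, 2018.

\bibitem{Lio} P.-L.~Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 2. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:223--283, 1984.

\bibitem{Mel} C.~Melcher. Chiral skyrmions in the plane. \emph{Proc. R. Soc. A}, 470:20140394, 2014.

\bibitem{MRR} F.~Merle, P.~Rapha\"el, and I.~Rodnianski. Blowup dynamics for smooth data equivariant solutions to the critical Schr\"odinger map problem. \emph{Invent. Math.}, 193:249--365, 2013.

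\bibitem{Mor} C.~B.~Morrey. On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I. \emph{Amer. J. Math.}, 80:198--218, 1958.

\bibitem{Mos} R.~Moser. \emph{Partial regularity for harmonic maps and related problems}. World Scientific, 2005.

\bibitem{Per} G.~Perelman. Blow up dynamics for equivariant critical Schr\"odinger maps. \emph{Comm. Math. Phys.}, 330:69--105, 2014.

\bibitem{PZ} B.~Piette and W.~J.~Zakrzewski. Localized solutions in a two-dimensional Landau--Lifshitz model. \emph{Phys. D}, 119:314--326, 1998.

\bibitem{San} E.~Sandier. The symmetry of minimizing harmonic maps from a two dimensional domain to the sphere. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 10:549--559, 1993.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.}, 18:253--268, 1983.

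\bibitem{SIM} D.~D.~Sheka, B.~A.~Ivanov, and F.~G.~Mertens. Internal modes and magnon scattering on topological solitons in two-dimensional easy-axis ferromagnets. \emph{Phys. Rev. B}, 64:024432, 2001.

\bibitem{So} N.~Soave. Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case. \emph{J. Funct. Anal.}, 279:108610, 2020.

\bibitem{SSB} P.-L.~Sulem, C.~Sulem, and C.~Bardos. On the continuous limit for a system of classical spins. \emph{Comm. Math. Phys.}, 107:431--454, 1986.

\bibitem{Tal} G.~Talenti. Best constant in Sobolev inequality. \emph{Ann. Mat. Pura Appl.}, 110:353--372, 1976.

\end{thebibliography}

\end{document}
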